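\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{A short proof of hydrodynamics and local equilibrium\\ for the multilane exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amir, Bahadoran, Busani and Saada proved the hydrodynamic limit and local equilibrium for the multilane exclusion process in which lane changes have their own time scale. We give a short proof of their full theorem. The discrepancies between two coupled processes, read from left to right, form a lattice walk. One elementary inequality for this walk yields \textit{(i)} a maximum principle for height functions, which identifies the hydrodynamic limit, and \textit{(ii)} a bound on the number of discrepancies, which gives local equilibrium. No block estimate, labelling of particles or reduction to the Riemann problem is needed. In a separate last section we also remove the growth condition on the rate of lane changes: it is enough that this rate diverges.
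\end{abstract}

\section{Introduction}\label{sec:intro}

Under hyperbolic scaling, the density of the asymmetric exclusion process on $\Z$ follows the entropy solution of a scalar conservation law
\[
\partial_t u+\partial_x G(u)=0 .
\]
This goes back to Rost \cite{Rost} for a step profile and to Rezakhanlou \cite{Rez91} for general profiles.

In the multilane process, $n$ exclusion processes with possibly different drifts run side by side and exchange particles. Its invariant measures were studied in \cite{ABBSinv}. Amir, Bahadoran, Busani and Saada \cite{ABBS} speed up the motion along lanes by the scaling parameter $N$, and lane changes by another factor $\theta(N)\to\infty$. Under a growth condition on $\theta(N)$, their main theorem gives the hydrodynamic limit of the total density from any initial state with a profile, weak local equilibrium from local Gibbs states, and strong local equilibrium from Riemann states. We reprove all three statements (Theorem \ref{thm:main}). Their relaxation limit for systems of balance laws and their study of the shape of $G$ are separate results, which we neither use nor revisit.

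The proof in \cite{ABBS} follows the constructive method of \cite{AV,BGRS}, also used recently in \cite{SSS}. One solves the Riemann problem first, and reaches general data by an approximation scheme. This requires macroscopic stability, proved by following labelled discrepancies as in \cite{BM,MRS}. Because of the two time scales, and for local equilibrium, \cite{ABBS} also needs one- and two-block estimates. These come from an approximate version of the interface property of \cite{Lig76}, through an argument of \cite{Rez91}.

Our method is the following. Couple two processes in a box of length $O(N)$, and read their discrepancies from left to right as the up and down steps of a walk. Jumps either leave this walk unchanged or shorten it, except when opposite discrepancies meet at the same position on different lanes. Such a meeting leads to a coalescence with probability much larger than $1/N$, and only $O(N)$ coalescences can occur. So there are $o(N^2)$ meetings. Each adds $O(1)$ to the area of the walk above a given level, whereas raising the maximum by $\varepsilon N$ requires an area of order $\varepsilon^2N^2$. This gives a maximum principle for the difference of the two height functions. Comparison with stationary processes then shows that the height converges to the viscosity solution of $\partial_th+G(\partial_xh)=0$. With another weight in place of the area, the same inequality shows that the process nearly coincides with the stationary process of density $c$ wherever $u$ is close to $c$. That is local equilibrium.

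To our knowledge, the inequality for the walk (Lemma \ref{lem:walk}) and these two uses of it are new. The other ideas have precedents. The maximum principle is a form of the macroscopic stability of Bramson and Mountford \cite{BM}, and the principle that meetings are paid for by coalescences appears in \cite{Lig76,Rez91,BM}. The lower bound on the coalescence probability and the description of the equilibria are due to \cite{ABBS}, and are proved again here. Identifying a monotone limit as a viscosity solution is the method of Barles and Souganidis \cite{BS}, used for random growth in \cite{Rez01,LT}. Working first with profiles that have few sign changes comes from \cite{Rez91}, and the monotonicity argument for Riemann data from \cite{Rost,AV}. Apart from textbook probability, the proof quotes only classical facts about the limiting equation (Theorem \ref{thm:pde}).

The growth condition enters only in the count of meetings. An entropy estimate in the style of \cite{GPV} gives this count whenever $\theta(N)\to\infty$, so the condition can be dropped (Theorem \ref{thm:slow}).

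Section \ref{sec:model} describes the model and its equilibria, and Section \ref{sec:results} states the results. The properties of the equilibria are checked in Section \ref{sec:eq}. Theorem \ref{thm:main} is proved in Section \ref{sec:hydro}. Section \ref{sec:slow}, which that proof does not use, contains the extension.

\section{The multilane process and its equilibria}\label{sec:model}

\subsection{The model}

\noindent\textbf{State space.} Let $n\ge2$, $W=\{0,\dots,n-1\}$ and $\mathcal X=\{0,1\}^{\Z\times W}$. We call $\Z\times\{i\}$ \emph{lane} $i$ and $\{z\}\times W$ \emph{column} $z$. Set $\overline\eta(z)=\sum_i\eta(z,i)$ and $(\tau_z\eta)(y,i)=\eta(y+z,i)$.

\medskip
\noindent\textbf{Dynamics.} Fix nonnegative numbers $d_i$, $l_i$ and $q(i,j)$ for $i\neq j$ in $W$, and write $\theta=\theta(N)>0$. The oriented edges
\[
(z,i)\to(z+1,i),\qquad (z+1,i)\to(z,i),\qquad (z,i)\to(z,j)
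\]
carry independent Poisson clocks of rates $Nd_i$, $Nl_i$ and $\theta q(i,j)$ respectively. When an edge rings, a particle at its tail jumps to its head if the head is empty. The resulting process is denoted by $(\eta_t)$. Its dependence on $N$ is implicit and time is macroscopic, so $\eta_t$ is the configuration called $\eta^N_{Nt}$ in \cite{ABBS}.

Edges within a column are \emph{vertical}. The edges between columns $z$ and $z+1$ form \emph{bond} $z$. A bond rings at rate $\sigma N$, where $\sigma=\sum_i(d_i+l_i)$.

\subsection{Assumptions}

The hypotheses are those of \cite{ABBS}. A $q$-path is an oriented path in $W$ along which $q$ is positive.

\begin{assumption}\label{ass:irr}
For every $i$ we have $d_i+l_i>0$. Any two lanes are joined by a $q$-path in at least one direction.
\end{assumption}

\begin{assumption}\label{ass:rev}
There are numbers $\lambda_i>0$ such that $\lambda_iq(i,j)=\lambda_jq(j,i)$ whenever $i$ and $j$ lie in the same irreducibility class of $q$.
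\end{assumption}

We number the classes $\mathcal C_1,\mathcal C_2,\dots$ so that no jump leads to an earlier class.

\subsection{Invariant measures}

Let $\mathcal F$ be the set of vectors $(\rho_i)\in[0,1]^W$ such that
\begin{equation}\label{eq:balance}
q(i,j)\rho_i(1-\rho_j)=q(j,i)\rho_j(1-\rho_i)\qquad\text{for all }i\ne j .
\end{equation}

\begin{proposition}\label{prop:eq}
The set $\mathcal F$ is totally ordered for the coordinatewise order. For each $c\in[0,n]$, it contains exactly one vector $(\widetilde\rho_i(c))_{i\in W}$ with sum $c$. The product Bernoulli measure $\nu_c$ with density $\widetilde\rho_i(c)$ on lane $i$ is invariant.
\end{proposition}

The proof is in Section \ref{sec:eq}. It follows that each $\widetilde\rho_i$ is nondecreasing, and that
\begin{equation}\label{eq:iso}
\sum_i|\widetilde\rho_i(c)-\widetilde\rho_i(c')|=|c-c'| .
\end{equation}
In particular, $\overline f(c):=\int f\,d\nu_c$ is Lipschitz in $c$ for every local function $f$.

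\section{Hydrodynamics and local equilibrium}\label{sec:results}

\subsection{Definitions}

Let $u:\R\to[0,n]$ be a Borel function, and let $(\zeta^N)$ be random configurations.

\medskip
\noindent\emph{Density profiles and local equilibrium.} The sequence satisfies \emph{weak local equilibrium} with profile $u$ if, for every local $f$ and every $\varphi\in C_c(\R)$,
\begin{equation}\label{eq:wle}
S_N(\zeta^N):=\frac1N\sum_z\varphi(z/N)f(\tau_z\zeta^N)\longrightarrow\int\varphi(x)\overline f(u(x))\,dx
\end{equation}
in probability. It has \emph{density profile} $u$ if this holds for the single function $f(\eta)=\overline\eta(0)$. It satisfies \emph{strong local equilibrium} if $\Exp f(\tau_{\lfloor Nx\rfloor}\zeta^N)\to\overline f(u(x))$ for every local $f$ and every continuity point $x$ of $u$.

\medskip
\noindent\emph{Local Gibbs states.} The sequence is a \emph{local Gibbs state} with profile $u$ if the variables $\zeta^N(z,i)$ are independent with means $\widetilde\rho_i(u^N_z)$, where $u^N_z\in[0,n]$ and $u^N_{\lfloor N\cdot\rfloor}\to u$ in $L^1_{\rm loc}(\R)$. When $u^N_z=\alpha$ for $z\le0$ and $u^N_z=\beta$ for $z>0$, the law of $\zeta^N$ is denoted by $\mu_{\alpha,\beta}$.

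\subsection{Results}

The microscopic current through bond $0$ and the macroscopic flux are
\begin{align*}
\mathfrak j(\eta)&=\sum_i\big[d_i\eta(0,i)(1-\eta(1,i))-l_i\eta(1,i)(1-\eta(0,i))\big],\\
G(c)&=\int\mathfrak j\,d\nu_c=\sum_i(d_i-l_i)\,\widetilde\rho_i(c)(1-\widetilde\rho_i(c)).
\end{align*}
By \eqref{eq:iso}, $G$ is $\sigma$-Lipschitz. We extend it by $0$ outside $[0,n]$. Given a Borel function $u_0:\R\to[0,n]$, let $u$ be the entropy solution of
\begin{equation}\label{eq:cl}
\partial_tu+\partial_xG(u)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}

Let $n^*$ be the least integer such that any two lanes are joined, in at least one direction, by a $q$-path of length at most $n^*$. Put
\[
m^*=\Big\lfloor\frac{n^*}2\Big\rfloor\Big(n^*-1-\Big\lfloor\frac{n^*}2\Big\rfloor\Big)+n^*=\Big\lfloor\frac{(n^*-1)^2}4\Big\rfloor+n^* .
\]
The growth condition of \cite{ABBS} is
\begin{equation}\label{eq:growth}
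\theta(N)/N^{1-1/m^*}\longrightarrow\infty .
\end{equation}
No upper bound is imposed on $\theta(N)$.

\begin{theorem}[{\cite[Theorem 3.1]{ABBS}}]\label{thm:main}
Assume \eqref{eq:growth}, and let $t\ge0$.
\begin{enumerate}
\item[(i)] If $\eta_0$ has density profile $u_0$, then $\eta_t$ has density profile $u(t,\cdot)$.
\item[(ii)] If $\eta_0$ is a local Gibbs state with profile $u_0$, then $\eta_t$ satisfies weak local equilibrium with profile $u(t,\cdot)$. In particular, lane $i$ has profile $\widetilde\rho_i(u(t,\cdot))$.
\item[(iii)] If $\eta_0\sim\mu_{\alpha,\beta}$ with $\alpha,\beta\in[0,n]$, then $\eta_t$ satisfies strong local equilibrium with profile $u(t,\cdot)$, where $u_0=\alpha\mathbf 1_{(-\infty,0]}+\beta\mathbf 1_{(0,\infty)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:slow}
Theorem \ref{thm:main} remains true when \eqref{eq:growth} is replaced by $\theta(N)\to\infty$.
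\end{theorem}

\section{Proof of Proposition \ref{prop:eq}}\label{sec:eq}

Suppose that $\rho,\rho'\in\mathcal F$ satisfy $\rho_i>\rho'_i$ and $\rho_j<\rho'_j$. By symmetry, we may assume that a $q$-path leads from $i$ to $j$. Consider one of its edges $k\to l$. If $q(l,k)>0$, then \eqref{eq:balance} expresses $\rho_l$ as the image of $\rho_k$ under an increasing bijection of $[0,1]$, and the same bijection sends $\rho'_k$ to $\rho'_l$. If $q(l,k)=0$, then $\rho_k>0$ forces $\rho_l=1$. In both cases, the property ``$\rho_k>\rho'_k$ or $\rho_k=1$'' passes from $k$ to $l$. It holds at $i$ and fails at $j$, a contradiction. So $\mathcal F$ is totally ordered, and its elements are determined by their sums.

Given a class and $s\in[0,\infty]$, set $\rho_i=s\lambda_i/(1+s\lambda_i)$ on that class, $\rho_i=0$ on earlier classes and $\rho_i=1$ on later ones. These vectors satisfy \eqref{eq:balance}. They form a continuous curve from $(0,\dots,0)$ to $(1,\dots,1)$, so every sum $c\in[0,n]$ occurs.

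Finally, homogeneous Bernoulli measures are invariant for the motion along each lane \cite[Chapter VIII]{Lig85}, and \eqref{eq:balance} says that $\nu_c$ is reversible for the vertical jumps. \qed

\section{Proof of hydrodynamics: Theorem \ref{thm:main}}\label{sec:hydro}

The case $t=0$ is immediate, so let $t>0$. We write $o(1)$ for a quantity that tends to $0$ in probability as $N\to\infty$. For a real interval $I$, let $NI=\{z\in\Z:z/N\in I\}$.

\medskip
\noindent\textbf{Heights.} Define $h_0$ by $h_0(0)=0$ and $h_0(z)-h_0(z-1)=\overline\eta_0(z)$. Let $h_t(z)$ decrease by one when a particle crosses bond $z$ to the right, and increase by one when a particle crosses it to the left. Then $h_t(z)-h_t(z-1)=\overline\eta_t(z)$ at all times.

\medskip
\noindent\textbf{Coupling and discrepancies.} Processes are always coupled by using the same clocks. For a pair $(\eta,\xi)$, a site is \emph{blue}, \emph{red}, \emph{black} or \emph{white} when its two occupation variables are $(1,0)$, $(0,1)$, $(1,1)$ or $(0,0)$ respectively. Blue and red sites are \emph{discrepancies}. When an edge rings, a black tail is exchanged with the head, and a discrepancy at the tail is exchanged with a white head. Two opposite discrepancies \emph{coalesce} into a white and a black site. Nothing else happens. Thus no discrepancy is ever created, and the order between configurations is preserved.

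Let $H_t$ be the height of $\eta_t$ minus that of $\xi_t$. For $J=\{a,\dots,b\}$, let $D_t(J)$ be the number of discrepancies in the columns of $J$. The quantities $\max_JH_t$, $\min_JH_t$ and their difference $\osc_JH_t$ are taken over $a-1\le z\le b$.

\medskip
\noindent\textbf{Closed boxes.} To \emph{close} the box $\{a,\dots,b\}$ at time $s$ is to erase all later rings of bonds $a-1$ and $b$. Set $v=2\sigma$. The next lemma is the usual finite propagation property.

\begin{lemma}\label{lem:prop}
Let $0\le s<t$, $x\le y$ and $I'=[x-v(t-s),y+v(t-s)]$. With probability tending to $1$, closing $NI'$ at time $s$ changes neither the configuration nor the height at time $t$ at any $z\in[Nx-1,Ny+1]$.
\end{lemma}

\begin{proof}
Put a marker on each end column of the box. Move a marker one step inwards whenever the bond on its outer side rings. By induction on the rings, the two evolutions and their heights agree between the markers. Each marker moves as a Poisson process of rate $\sigma N$, and $\sigma<v$.
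\end{proof}

The following estimate is the core of the proof. It is established in Subsection \ref{sub:key}.

\begin{proposition}\label{prop:key}
Let $I$ be a bounded interval of positive length, and let $t>0$. Consider a coupled pair with arbitrary initial law in the box $\Lambda=NI$, closed at time $0$. There are random variables $R_N$ with $R_N/N=o(1)$ such that the following hold.
\begin{enumerate}
\item[(i)] $\max_\Lambda H_t\le\max_\Lambda H_0+R_N$ and $\min_\Lambda H_t\ge\min_\Lambda H_0-R_N$.
\item[(ii)] Suppose that $\Lambda$ splits into at most $k$ intervals, none of which contains both blue and red sites at time $0$. Then $D_t(J)\le k(\osc_JH_t+R_N)$ for every interval $J\subset\Lambda$.
\end{enumerate}
\end{proposition}

We also use the classical theory of the limiting equation. A continuous function $h$ on $[0,\infty)\times\R$ is a \emph{viscosity solution} of $\partial_th+G(\partial_xh)=0$ if the following holds for every $\phi\in C^1$: the quantity $\partial_t\phi+G(\partial_x\phi)$ is nonpositive at local maxima of $h-\phi$ in $\{t>0\}$, and nonnegative at local minima there.

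\begin{theorem}\label{thm:pde}
Let $G$ be $v$-Lipschitz, and let $u_0,u_0':\R\to[0,n]$ be Borel.
\begin{enumerate}
\item[(a)] {\rm\cite{Kru,HR}} Problem \eqref{eq:cl} has a unique entropy solution $u\in C([0,\infty);L^1_{\rm loc})$ with values in $[0,n]$. If $u'$ is the solution with datum $u_0'$, then
\[
\int_a^b|u(t,x)-u'(t,x)|\,dx\le\int_{a-vt}^{b+vt}|u_0-u_0'|\,dx .
\]
\item[(b)] {\rm\cite{CL,Ishii,KR}} There is exactly one Lipschitz viscosity solution $h$ with $h(0,x)=\int_0^xu_0$. For every $t$, it satisfies $\partial_xh(t,\cdot)=u(t,\cdot)$ almost everywhere.
\end{enumerate}
\end{theorem}

The identity in (b) is often stated for data of bounded variation. It extends to bounded data by approximation in $L^1_{\rm loc}$: the entropy solutions converge by (a), while the viscosity solutions are equi-Lipschitz and stable under locally uniform limits. See also \cite[Section 3]{KP}.

\subsection{The hydrodynamic limit: proof of Theorem \ref{thm:main}, part \textit{(i)}}\label{sub:i}

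Let $h^N(t,x)=N^{-1}h_t(\lfloor Nx\rfloor)$, and let $h$ be given by Theorem \ref{thm:pde}(b). We prove that
\begin{equation}\label{eq:height}
h^N\to h\quad\text{locally uniformly, in probability.}
\end{equation}
This implies (i), since the empirical measure of $\overline\eta_t$ is the Stieltjes measure of $h^N(t,\cdot)$.

\medskip
\noindent\emph{Step one: stationary heights are planes.} Let $\xi^c$ be the process started from $\nu_c$, and $h^c$ its height. We claim that, for fixed $t$ and locally uniformly in $x$,
\begin{equation}\label{eq:plane}
N^{-1}h^c_t(\lfloor Nx\rfloor)=cx-G(c)t+o(1).
\end{equation}
By the law of large numbers under $\nu_c$ and monotonicity in $x$, it suffices to treat $x=0$. The process $h^c_t(z)-h^c_0(z)+N\int_0^t\mathfrak j(\tau_z\xi^c_s)\,ds$ is a centred martingale with variance at most $\sigma Nt$. Averaging over $1\le z\le\ell$ and using stationarity, we get
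\[
\Exp\big|N^{-1}h^c_t(0)+G(c)t\big|\le\frac{2n\ell}N+\sqrt{\frac{\sigma t}N}+t\int\Big|\frac1\ell\sum_{z=1}^\ell\mathfrak j\circ\tau_z-G(c)\Big|\,d\nu_c .
\]
Let $N\to\infty$ and then $\ell\to\infty$.

\medskip
\noindent\emph{Step two: comparison with planes.} Fix $c\in[0,n]$, $0\le s<t$ and $x$, and let $I=[x-v(t-s),x+v(t-s)]$. Couple $\eta$ with $\xi^c$, close $NI$ at time $s$, and apply Proposition \ref{prop:key}(i) from that time. By Lemma \ref{lem:prop} and \eqref{eq:plane}, the function $w^N(t,x)=h^N(t,x)-cx+G(c)t$ satisfies
\begin{equation}\label{eq:compN}
\inf_{I}w^N(s,\cdot)-o(1)\le w^N(t,x)\le\sup_{I}w^N(s,\cdot)+o(1).
\end{equation}

\medskip
\noindent\emph{Step three: limit points.} We have $0\le h^N(t,y)-h^N(t,x)\le n(y-x)+n/N$ for $x<y$. The variation of $h^N(\cdot,x)$ on $[s,t]$ is at most $N^{-1}$ times the number of rings of one bond, that is, $\sigma(t-s)+o(1)$. By hypothesis, $h^N(0,x)=\int_0^xu_0+o(1)$.

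Realize all the processes on one probability space. From any subsequence, extract another along which these $o(1)$ terms, and those in \eqref{eq:compN}, vanish almost surely for all rational $c,s,t,x$. By the Arzel\`a--Ascoli argument, this subsequence of $(h^N)$ is almost surely relatively compact for locally uniform convergence. Every limit point $g$ is Lipschitz, with $0\le\partial_xg\le n$ and $g(0,x)=\int_0^xu_0$. Moreover, $w(t,x)=g(t,x)-cx+G(c)t$ satisfies
\begin{equation}\label{eq:comp}
\min_{|y-x|\le v\delta}w(t-\delta,y)\le w(t,x)\le\max_{|y-x|\le v\delta}w(t-\delta,y).
\end{equation}
This holds for rational parameters, hence by continuity for all $c\in[0,n]$, $x\in\R$ and $0<\delta\le t$.

\medskip
\noindent\emph{Step four: identification.} Suppose that $g-\phi$ has a local maximum at $(t,x)$, with $t>0$. Take $c=\partial_x\phi(t,x)$, which lies in $[0,n]$ because $0\le\partial_xg\le n$. As $\delta\to0$, uniformly for $|y-x|\le v\delta$,
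\[
w(t-\delta,y)\le w(t,x)-\delta\big[\partial_t\phi(t,x)+G(c)\big]+o(\delta).
\]
The upper bound in \eqref{eq:comp} therefore gives $\partial_t\phi(t,x)+G(c)\le0$. At a local minimum, the lower bound gives the opposite inequality. So $g$ is a viscosity solution, and $g=h$ by uniqueness. This proves \eqref{eq:height}. \qed

\subsection{Weak local equilibrium: proof of Theorem \ref{thm:main}, part \textit{(ii)}}

Construct all local Gibbs states, including every $\xi^c_0$, from the same independent uniform variables $U_{z,i}$, as $\mathbf 1\{U_{z,i}\le\widetilde\rho_i(u^N_z)\}$. Suppose two such states have parameters $c$ and $c'$ in a column. Then all discrepancies in that column have the colour given by the sign of $c-c'$, and their expected number is $|c-c'|$ by \eqref{eq:iso}.

Fix $f$ and $\varphi$ in \eqref{eq:wle}, and a compact interval $I$ whose interior contains the support of $\varphi$. Let $I'$ be $I$ enlarged by $vt$ on both sides. Below, $C$ depends only on $f$, $\varphi$ and the model. Changing a configuration at one site changes boundedly many terms of $S_N$, each by at most $C/N$.

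\medskip
\noindent\emph{Step one: step profiles.} Suppose that $u_0$ is a step function with $k$ pieces, and that $u^N_z=u_0(z/N)$. For every $c$, the pair $(\eta,\xi^c)$ then satisfies the hypothesis of Proposition \ref{prop:key}(ii) in $NI'$, with this same $k$. By \eqref{eq:height} and \eqref{eq:plane}, $N^{-1}H_t(\lfloor N\cdot\rfloor)$ converges locally uniformly, in probability, to a primitive of $u(t,\cdot)-c$. Using Lemma \ref{lem:prop}, we obtain for every interval $J\subset I$
\begin{equation}\label{eq:close}
N^{-1}D_t(NJ)\le k\int_J|u(t,x)-c|\,dx+o(1).
\end{equation}

Given $\varepsilon>0$, partition $I$ into finitely many intervals $J$ and choose constants $c_J\in[0,n]$ so that $\sum_J\int_J|u(t,x)-c_J|\,dx\le\varepsilon$. In the terms of $S_N(\eta_t)$ with $z\in NJ$, replace $\eta_t$ by $\xi^{c_J}_t$. By \eqref{eq:close}, the total error is at most $Ck\varepsilon+o(1)$. Since $\xi^{c_J}_t\sim\nu_{c_J}$, the new sum converges in probability to $\sum_J\overline f(c_J)\int_J\varphi$. This is within $C\varepsilon$ of $\int\varphi\,\overline f(u(t,\cdot))$. Letting $\varepsilon\to0$ proves \eqref{eq:wle}. The convergence also holds in $L^1(\Prob)$, since $S_N$ is uniformly bounded.

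\medskip
\noindent\emph{Step two: general profiles.} Choose a $[0,n]$-valued step function $u'_0$ with $\int_{I'}|u_0-u'_0|\le\varepsilon$, and let $\eta'$ be the corresponding process from step one. The expected number of initial discrepancies between $\eta$ and $\eta'$ in $NI'$ is at most $(\varepsilon+o(1))N$. In a closed box this number cannot increase. Hence Lemma \ref{lem:prop} gives
\[
\Exp|S_N(\eta_t)-S_N(\eta'_t)|\le C\varepsilon+o(1).
\]
By Theorem \ref{thm:pde}(a), the integrals of $\varphi\,\overline f(u(t,\cdot))$ and $\varphi\,\overline f(u'(t,\cdot))$ also differ by at most $C\varepsilon$. Apply step one to $\eta'$, and let $\varepsilon\to0$. \qed

\subsection{The Riemann problem: proof of Theorem \ref{thm:main}, part \textit{(iii)}}

By linearity, we may take $f$ to be a product of occupation variables, hence nondecreasing. The measure $\mu_{\alpha,\beta}$ and its shift are stochastically ordered. The dynamics preserves this order and commutes with shifts. Therefore $F_N(x)=\Exp f(\tau_{\lfloor Nx\rfloor}\eta_t)$ is monotone in $x$.

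Let $\varphi_-$ and $\varphi_+$ be continuous probability densities supported in $[x-\delta,x]$ and $[x,x+\delta]$. Then $F_N(x)$ lies between the two numbers $\int\varphi_\pm F_N$. By (ii), these converge to $\int\varphi_\pm\overline f(u(t,\cdot))$. If $u(t,\cdot)$ is continuous at $x$, both limits tend to $\overline f(u(t,x))$ as $\delta\to0$. \qed

\subsection{The discrepancy walk: proof of Proposition \ref{prop:key}}\label{sub:key}

Write $\Lambda=\{a,\dots,b\}$. List the discrepancies at time $t$ column by column from left to right, with blue before red inside each column. The \emph{walk} at time $t$ starts from $H_t(a-1)=H_0(a-1)$ and goes through this list, with a step $+1$ for each blue site and a step $-1$ for each red site. After column $z$ it is at $H_t(z)$. The \emph{level} of a step is the higher of its two endpoints. For a weight $\psi:\Z\to[0,\infty)$, set
\[
\Phi_t(\psi)=\sum_{\text{steps at time }t}\psi(\text{level of the step}).
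\]

A column is \emph{mixed} if it contains both a blue and a red site. A ring of a bond is \emph{bad} if one of the two adjacent columns is mixed just before or just after it. Let $K_t$ be the number of bad rings in the box up to time $t$.

\begin{lemma}\label{lem:walk}
For every $1$-Lipschitz weight $\psi$, we have $\Phi_t(\psi)\le\Phi_0(\psi)+8n^2K_t$.
\end{lemma}

\begin{lemma}\label{lem:bad}
Under \eqref{eq:growth}, $\Exp K_t/N^2\to0$.
\end{lemma}

Lemma \ref{lem:walk} holds path by path, so $\psi$ may be random. We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $R_N=9n^2(1+\sqrt{K_t})$. By Lemma \ref{lem:bad}, $R_N/N=o(1)$.

(i) The initial walk does not exceed $y=\max_\Lambda H_0+n$. So the weight $\psi(m)=(m-y)^+$ has $\Phi_0(\psi)=0$. If the walk at time $t$ reaches $y+r$ with $r\ge1$, it has a step at each of the levels $y+1,\dots,y+r$. Hence
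\[
r^2/2\le\Phi_t(\psi)\le8n^2K_t ,
\]
and $n+r\le R_N$. For the minimum, exchange $\eta$ and $\xi$.

(ii) The initial walk consists of at most $k$ monotone pieces, so it has at most $k$ steps at each level. At time $t$, the steps coming from $J$ have their levels in the integer interval $A=[\min_JH_t,\max_JH_t+n]$. Take $L=\lfloor\sqrt{K_t}\rfloor+1$ and $\psi(m)=(L-\operatorname{dist}(m,A))^+$. Then
\[
L\,D_t(J)\le\Phi_t(\psi)\le k\sum_m\psi(m)+8n^2K_t\le kL(\osc_JH_t+n+1+L)+8n^2K_t .
\]
Dividing by $L$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Deleting two consecutive opposite steps leaves the levels of all other steps unchanged, so it does not increase $\Phi$. A vertical ring either leaves the walk unchanged or, in case of coalescence, performs such a deletion.

A ring of bond $z$ affects only the piece of the walk coming from columns $z$ and $z+1$. The endpoints $H(z-1)$ and $H(z+1)$ of this piece stay fixed.

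Suppose the ring is not bad. If it carries a discrepancy from one column to the other, then neither column contains the opposite colour, and the piece is unchanged. If it causes a coalescence, then one column has only blue discrepancies and the other only red ones, and the two steps at their junction are deleted. Otherwise no discrepancy moves. So $\Phi$ does not increase.

Suppose the ring is bad. The old piece has at most $2n$ steps, and the new piece has no more steps than the old one. Match each new step with a distinct old step. All levels are within $2n$ of $H(z-1)$, so matched weights differ by at most $4n$. Since $\psi\ge0$, the increase of $\Phi$ is at most $2n\cdot4n$.
\end{proof}

For Lemma \ref{lem:bad} we need the count of moves from \cite{ABBS}, which explains the value of $m^*$.

\begin{lemma}\label{lem:moves}
Suppose that the endpoints of a simple oriented path of length $\ell$ carry opposite discrepancies. Then some sequence of at most $\lfloor(\ell-1)^2/4\rfloor+\ell$ rings of its edges produces a coalescence.
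\end{lemma}

\begin{proof}
Passing to a subpath, we may assume that the interior consists of $p$ black and $\ell-1-p$ white sites. At most $p(\ell-1-p)\le\lfloor(\ell-1)^2/4\rfloor$ rings move all the black sites ahead of the white ones. The first discrepancy then advances through the white sites, the second retreats through the black sites, and they coalesce. This takes $\ell$ more rings.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bad}]
For $z\in\Lambda$, let $T^z_0=0$, and let $T^z_1<T^z_2<\cdots$ be the rings of the bonds adjacent to column $z$. Let $M$ be the number of pairs $(z,r)$ such that column $z$ is mixed just after $T^z_r$. Vertical rings cannot make a column mixed. So every bad ring is $T^z_r$ or $T^z_{r+1}$ for such a pair, and $K_t\le2M$.

Suppose that column $z$ is mixed just after $T^z_r$. By Lemma \ref{lem:moves}, some sequence of at most $m^*$ vertical rings produces a coalescence in it. Given the past, the next rings that touch the column form this sequence with probability at least
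\[
p_N=\Big(\frac{\theta\,q_{\min}}{\theta\sum_{i\ne j}q(i,j)+2\sigma N}\Big)^{m^*},
\]
where $q_{\min}$ is the least positive value of $q$. In that case a coalescence occurs in column $z$ during $(T^z_r,T^z_{r+1})$. At most $n|\Lambda|/2$ coalescences ever occur in the box, so $p_N\Exp M\le n|\Lambda|/2$. Thus $\Exp K_t\le n|\Lambda|/p_N$. Finally, $|\Lambda|=O(N)$, and \eqref{eq:growth} says that $Np_N\to\infty$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Arbitrarily slow lane changes: proof of Theorem \ref{thm:slow}}\label{sec:slow}

Only Lemma \ref{lem:bad} used \eqref{eq:growth}, so we must prove that lemma when $\theta\to\infty$. The proof above covers the values of $N$ with $\theta>N$. We may therefore assume $2\le\theta\le N$. Below, $C$ does not depend on $N$.

Extend the configurations by $0$ outside $\Lambda$. Let $\mu_N$ be the law of $(\tau_z\eta_s,\tau_z\xi_s)$, averaged over $z\in\Lambda$ and $s\in[0,t]$. Let $M'$ count the pairs $(z,r)$, $r\ge1$, such that $T^z_r\le t$ and column $z$ is mixed just before $T^z_r$. Then
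\[
\Exp M'\le2\sigma Nt|\Lambda|\;\mu_N(\text{column $0$ is mixed}).
\]
Suppose column $z$ is mixed just after $T^z_r\le t$. Then either $T^z_{r+1}>t$, or the column is still mixed just before $T^z_{r+1}$, or a coalescence occurs in it in between. Hence $K_t\le2M'+(n+1)|\Lambda|$. It thus suffices to show that column $0$ is almost surely not mixed under any weak limit point $\mu$ of $(\mu_N)$. Note that $\mu$ is shift invariant.

\medskip
\noindent\emph{Step one: $\mu$-almost surely, no lane carries opposite discrepancies.} Fix $i$ and $\ell\ge1$. Let $B_{z,s}$ be the event that $(z,i)$ and $(z+\ell,i)$ carry opposite discrepancies at time $s$. Since $d_i+l_i>0$, Lemma \ref{lem:moves} applies to the segment between these sites. The clocks touching this segment have total rate $O(N)$. So, given $B_{z,s}$, a coalescence occurs on the segment before time $s+1/N$ with probability at least some $c_\ell>0$. Each coalescence is counted for at most $\ell$ values of $z$, and for a set of times $s$ of length at most $1/N$. Therefore
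\[
c_\ell\int_0^t\sum_z\Prob(B_{z,s})\,ds\le\ell n|\Lambda|/N .
\]
Divide by $t|\Lambda|$ and let $N\to\infty$.

\medskip
\noindent\emph{Step two: $\mu$-almost surely, the lane densities of $\eta$ form a vector of $\mathcal F$.} Put $\kappa_i=\theta^k\lambda_i$ for $i\in\mathcal C_k$. Let $\pi$ be the probability measure on $\{0,1\}^{\Lambda\times W}$ proportional to $\prod_{z,i}\kappa_i^{\eta(z,i)}$, and let $P_s$ be the law of $\eta_s$. The relative entropy $\mathcal H(s)=\sum_\eta P_s(\eta)\log(P_s(\eta)/\pi(\eta))$ lies in $[0,CN\log\theta]$.

Consider an edge $e=(x,y)$ of the box with rate $r_e>0$, going from lane $i$ to lane $j$, where possibly $i=j$. For $\eta$ with $\eta(x)=1$ and $\eta(y)=0$, let $\eta^e$ be the configuration after the jump, and write
\[
X=P_s(\eta),\qquad Y=(\kappa_i/\kappa_j)P_s(\eta^e).
\]
Sums over $(e,\eta)$ below run over such pairs. The forward equation and the inequality $\log\gamma\le2(\sqrt\gamma-1)$ give, for $s>0$,
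\[
\mathcal H'(s)=\sum_{e,\eta}r_eX\log\frac YX\le\sum_{e,\eta}r_e(Y-X)-\sum_{e,\eta}r_e(\sqrt X-\sqrt Y)^2 .
\]
The first sum on the right is at most $CN$, for the following reasons.
\begin{itemize}
\item An edge along a lane contributes $r_e\Exp[\eta_s(y)-\eta_s(x)]$, and these terms telescope.
\item A vertical edge within a class cancels with its reverse, by Assumption \ref{ass:rev}.
\item Each of the $O(N)$ edges between classes contributes at most $r_e\kappa_i/\kappa_j\le C$.
\end{itemize}
All rates $r_e$ are at least $\theta/C$. Hence
\[
\frac1N\int_0^t\sum_{e,\eta}(\sqrt X-\sqrt Y)^2\,ds\le\frac{C\log\theta}\theta\longrightarrow0 .
\]
Since $\sum_\eta(X+Y)\le C$ for each $e$, the Cauchy--Schwarz inequality gives $N^{-1}\int_0^t\sum_{e,\eta}|X-Y|\,ds\to0$. Consequently, for every edge $(x,y)$ of positive rate and every local $f$ not depending on the sites $x,y$,
\begin{equation}\label{eq:swap}
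\int f(\eta)\,\eta(x)(1-\eta(y))\,d\mu=\Big(\lim_N\frac{\kappa_i}{\kappa_j}\Big)\int f(\eta)\,\eta(y)(1-\eta(x))\,d\mu .
\end{equation}
The limit equals $1$ along a lane, and $q(j,i)/q(i,j)$ for a vertical edge.

By \eqref{eq:swap}, the law of $\eta$ under $\mu$ is invariant under finite permutations of each lane separately. By de Finetti's theorem for several sequences \cite[Section 3]{Ald}, the lane densities $\rho_i$ exist, and given them, $\eta$ is product Bernoulli with these densities. For a vertical edge in column $0$ from lane $i$ to lane $j$, set
\[
\Delta(\rho)=q(i,j)\rho_i(1-\rho_j)-q(j,i)\rho_j(1-\rho_i).
\]
In \eqref{eq:swap}, take for $f$ the value of $\Delta$ at the empirical lane densities of columns $1,\dots,\ell$. Letting $\ell\to\infty$ gives $\int\Delta(\rho)^2\,d\mu=0$, as claimed. The same argument applies to the lane densities $\rho'_i$ of $\xi$.

\medskip
\noindent\emph{Step three: conclusion.} By the ergodic theorem, $\mu$-almost surely, a colour that occurs on a lane has positive density on it. Suppose that $(0,i)$ is blue and $(0,j)$ is red. Step one then gives $\rho_i>\rho'_i$ and $\rho_j<\rho'_j$. This is impossible, because $\rho$ and $\rho'$ belong to the totally ordered set $\mathcal F$. \qed

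\end{document}
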